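\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\renewcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\Sg{\mathfrak S}
\def\Mbar{\overline{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\Large\bf The Ramanujan Polynomials and Algebras of Slopes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm \noindent{\bf Abstract.} {\small
We study the superalgebra generated by the differences $x_i-x_j$ and the slopes of the
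lines joining $n$ points, where each point has $r$ anticommuting and $s$ commuting
coordinates besides $x_i$. The cases $(r,s)=(1,0)$ and $(0,1)$ contain Arnold's cohomology
ring of the pure braid group and the coordinate ring of Martin's slope variety.
For all $r$, $s$ and $n$ we determine the multigraded character of the symmetric group on
this algebra, in terms of a plethystic Lambert function. For $(r,s)=(2,1)$ the Hilbert
series is Chapoton's generalized Ramanujan polynomial, in all four of its variables, after
a birational substitution. Equivalently, we obtain the character of the sections of every
Schur functor of the logarithmic cotangent bundle of $\Mbar_{0,n+1}$.
As an application, $H^0(\Mbar_{0,n+1},2K+2D)$ is the permutation module on the $n^{n-2}$
labeled trees, so this module extends from $\Sg_n$ to $\Sg_{n+1}$.}

\vskip 0.2cm
{\small \noindent{\bf Keywords}: Ramanujan polynomials, Lambert function, Arnold algebra,
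slope variety, moduli of rational curves, plethysm, labeled tree

\vskip 0.2cm
\noindent{\bf MR Subject Classifications}: Primary 05A15, 14H10; Secondary 05C05, 05E10, 13D40}

\section{Introduction}
The inverse of $w\mapsto we^{-w}$, known as the Lambert function, is the exponential
generating function of rooted labeled trees. Its successive derivatives give rise to a
family of polynomials which goes back to Ramanujan. By the work of Shor~\cite{Shor},
Dumont and Ramamonjisoa~\cite{DR} and Zeng~\cite{Zeng}, these polynomials refine Cayley's
formula by the number of improper edges. Chapoton extended them to polynomials
$Q_n=Q_n(x,y,z,t)$ in four variables:
\begin{equation}\label{eq:Q}
Q_1=1,\qquad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]Q_n .
\end{equation}
Guo and Zeng~\cite{GZ} interpreted $Q_n$ by plane trees, proved a duality formula for it,
and asked how it is related to the Lambert function. Further properties were found in
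\cite{LZ,Ran}. Chapoton's interest was algebraic. He expected the case $z=0$ to give the
dimensions of an operad~\cite{Ch} modeled on Arnold's algebra~\cite{Arn} of the forms
$d\log(x_i-x_j)$. It is then natural to ask whether the whole polynomial $Q_n$ measures
an algebra of this kind.

We show that it does, as one member of a family of algebras which can be treated
completely. Fix $r,s\geq0$. For $1\leq i\leq n$ take a variable $x_i$, anticommuting
variables $\theta_{i,1},\ldots,\theta_{i,r}$ and commuting variables
$\eta_{i,1},\ldots,\eta_{i,s}$. The \emph{algebra of slopes} $A_n=A_n(r,s)$ is the
$\C$-subalgebra of $\C(x_1,\ldots,x_n)[\eta]\otimes\bigwedge[\theta]$ generated by
$$
x_i-x_j,\qquad \frac{\theta_{i,\alpha}-\theta_{j,\alpha}}{x_i-x_j},\qquad
\frac{\eta_{i,\beta}-\eta_{j,\beta}}{x_i-x_j}\qquad(i\neq j).
$$
We call the fractions \emph{slopes}. Give $x_i$, $\theta_{i,\alpha}$, $\eta_{i,\beta}$ the
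weights $q$, $qu_\alpha$, $qv_\beta$, so that the generators have weights $q$, $u_\alpha$,
$v_\beta$. The symmetric group $\Sg_n$ acts on the index $i$. Setting $q=0$ amounts to
keeping only the subalgebra generated by the slopes. For $(r,s)=(1,0)$ this subalgebra is
Arnold's, with $\theta_i=dx_i$. For $(r,s)=(0,1)$ it is the coordinate ring of the variety
of slopes determined by $n$ points in the plane, studied by Martin~\cite{Mar}.

\begin{thm}\label{thm:Q}
For $n\geq1$, the Hilbert series of $A_{n+1}(2,1)$ is
$$
\left(\frac{(1+u_1)(1+u_2)}{1-v_1}\right)^{n}x\,Q_n(x,y,z,t),
$$
where
\begin{equation}\label{eq:subst}
x=\frac1{1-q},\qquad z=\frac{u_1}{1+u_1},\qquad z+t=\frac{u_2}{1+u_2},\qquad
y-z=\frac{v_1}{1-v_1}.
\end{equation}
\end{thm}

The substitution \eqref{eq:subst} is birational, so $Q_n$ and the Hilbert series determine
each other. Theorem~\ref{thm:Q} is a specialization of a formula for the whole character,
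valid for all $r$ and $s$. To state it, let $p_1,p_2,\ldots$ be the power sum symmetric
functions. We work with formal power series in the $p_k$, $u_\alpha$, $v_\beta$ whose
coefficients are rational functions of $q$. Let $\Psi_k$ be the substitution
$$
p_i\mapsto p_{ik},\qquad q\mapsto q^k,\qquad u_\alpha\mapsto-(-u_\alpha)^k,\qquad
v_\beta\mapsto v_\beta^k.
$$
If $f$ vanishes at $p_1=p_2=\cdots=0$, put $\Exp f=\exp\sum_{k\geq1}\Psi_k(f)/k$.
The following two operations are applied to each coefficient: $[f]_-$ is $f$ minus its
polynomial part in $q$, and $[q^{-1}]f$ is the coefficient of $q^{-1}$ in the expansion at
$q=\infty$. Finally, let $\ch$ denote the weighted Frobenius characteristic, and put
$$
\varphi(q)=\frac{(1+qu_1)\cdots(1+qu_r)}{(1-qv_1)\cdots(1-qv_s)}.
$$
Here is our main result.

\begin{thm}\label{thm:main}
There is a unique series $a$, independent of $q$ and vanishing at $p_1=p_2=\cdots=0$,
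such that
\begin{equation}\label{eq:lambert}
p_1=[q^{-1}]\,\frac1{\varphi(q)}\Exp\Big(\frac a{q-1}\Big).
\end{equation}
In terms of this series,
\begin{equation}\label{eq:main}
\sum_{n\geq1}\ch A_n(r,s)
=(q-1)\Exp\Big(\frac a{1-q}\Big)\left[\frac1{\varphi(q)}\Exp\Big(\frac a{q-1}\Big)\right]_-.
\end{equation}
\end{thm}

The homogeneous components of $A_n$ turn out to be spaces of logarithmic tensors on the
moduli space $\Mbar_{0,n+1}$ of stable rational curves. One of them leads back to Cayley's
formula. Let $K$ be the canonical divisor and $D$ the boundary divisor of $\Mbar_{0,n+1}$.

\begin{thm}\label{thm:trees}
For $n\geq2$, the $\Sg_n$-module $H^0(\Mbar_{0,n+1},\cO(2K+2D))$ is isomorphic to the
permutation module on the unrooted trees with vertex set $\{1,\ldots,n\}$. In particular,
this permutation module is the restriction of a representation of $\Sg_{n+1}$.
\end{thm}

Let us indicate the closest earlier work. At $q=0$, the character for $(r,s)=(1,0)$ is due
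to Lehrer and Solomon~\cite{LS} (see also \cite{Get}), and the Hilbert series for
$(r,s)=(0,1)$ to Martin~\cite{Mar}, who used Gr\"obner bases. The case $r=s=0$ is
Givental's permutation-equivariant $K$-theory of a point~\cite{Giv}. The log canonical ring
of $\Mbar_{0,n}$ was studied by Keel and Tevelev~\cite{KT}. The inversion of series which
governs our Hilbert series also occurs in the formula of Kaufmann, Manin and
Zagier~\cite{KMZ} for higher Weil--Petersson volumes. Our proof borrows two ideas:
factorizable sequences of sheaves, as in Okounkov~\cite[Section~5.3]{Ok}, and the
determination of a generating function by its poles and its behavior at $q=\infty$, as
in~\cite{Giv}.

In Section~2 we write down the Lambert function attached to $Q_n$. Section~3 identifies
$A_n$ with an algebra of logarithmic tensors, and deduces that $\ch A_n$ vanishes at
$q=\infty$ for $n\geq2$. Section~4 controls the poles of the generating function. These two
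facts give Theorems~\ref{thm:main} and \ref{thm:Q} in Section~5, and
Theorem~\ref{thm:trees} in Section~6. A few questions are collected in the last section.

\section{A Lambert function for $Q_n$}
Given a sequence $c_0=1,c_1,c_2,\ldots$ in a commutative $\Q$-algebra, put
\begin{equation}\label{eq:T}
T(w)=\sum_{k\geq0}(-1)^kc_k\frac{w^{k+1}}{(k+1)!}.
\end{equation}
Let $W(\tau)$ be the compositional inverse of $T$, and define polynomials $H_n(x)$ by
\begin{equation}\label{eq:H}
\sum_{n\geq0}H_n(x)\frac{\tau^n}{n!}=e^{xW(\tau)}.
\end{equation}
For example, $H_1=x$, $H_2=x^2+c_1x$ and $H_3=x^3+3c_1x^2+(3c_1^2-c_2)x$.
If $c_k=k+1$, then $T(w)=we^{-w}$ and $W$ is the Lambert function.

The next statement is the formula asked for in \cite[Section~7]{GZ}. It extends a formula
of Zeng~\cite{Zeng}. The generating function can also be extracted from the general
solution of recurrences of this type in~\cite{BSV}.

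\begin{prop}\label{prop:lambert}
Suppose that
\begin{equation}\label{eq:ck}
\sum_{k\geq0}c_kX^k=\frac{1+(y-z)X}{(1-zX)(1-(z+t)X)},
\end{equation}
and put $\xi=t/\big((y+t)e^{-tW}-y\big)$. Then for $n\geq1$,
\begin{equation}\label{eq:deriv}
\frac{d^n}{d\tau^n}e^{xW}=x\,e^{(x+nz)W}\xi^n\,Q_n(x,y\xi,z,t).
\end{equation}
In particular, $H_n(x)=xQ_n(x,y,z,t)$.
\end{prop}
\pf By \eqref{eq:ck} we have $c_k=\big((y+t)(z+t)^k-yz^k\big)/t$, so that
$$
T'(w)=\frac{(y+t)e^{-(z+t)w}-ye^{-zw}}t .
$$
Hence $dW/d\tau=e^{zW}\xi$, which is \eqref{eq:deriv} for $n=1$. Write $Y=y\xi$. Then
$d\xi/dW=\xi(Y+t)$ and $dY/dW=Y(Y+t)$. The derivative of the right-hand side of
\eqref{eq:deriv} is therefore
$$
x\,e^{(x+(n+1)z)W}\xi^{n+1}\,[x+nz+(Y+t)(n+Y\partial_Y)]\,Q_n(x,Y,z,t),
$$
and \eqref{eq:deriv} follows by induction from \eqref{eq:Q}. At $\tau=0$ we have $W=0$ and
$\xi=1$. \qed

\begin{rmk}
By Lagrange inversion, $Q_n=(n-1)!\,[w^{-1}]\,e^{xw}T(w)^{-n}$. Here $T$ is the linear
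combination of $1$, $e^{-zw}$, $e^{-(z+t)w}$ which begins with $w-(y+z+t)w^2/2$. It follows
that replacing $(z,t)$ by $(-t,-z)$ multiplies $T$ by $e^{(z+t)w}$. This explains the
duality $Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z)$ of \cite{GZ}.
\end{rmk}

\section{Slopes as logarithmic tensors}
For $n\geq2$ let $X_n=\Mbar_{0,n+1}$, with marked points $x_1,\ldots,x_n,\infty$. This is a
smooth projective variety of dimension $n-2$. The complement of the boundary $D$ is the
space of $n$ distinct points of the affine line, modulo affine maps. Write
$\Omega_n=\Omega^1_{X_n}(\log D)$. We use the following standard facts
(see \cite{Kap,KT,Knu}).
\begin{itemize}
\item[(a)] For distinct $j,l,m$, the ratio $(x_l-x_j)/(x_l-x_m)$ is a cross-ratio, and so
defines a morphism $X_n\to\mathbb P^1$.
\item[(b)] For $n\geq3$, the map $\pi:X_n\to X_{n-1}$ which forgets $x_n$ is the universal
curve. Let $N_n$ be its relative dualizing sheaf twisted by the marked sections. Then $N_n$
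is the cotangent line bundle at the point $x_n$, and there is an exact sequence
$$
0\longrightarrow\pi^*\Omega_{n-1}\longrightarrow\Omega_n\longrightarrow N_n\longrightarrow0.
$$
The forms $dx_n/(x_n-x_j)$ with $j<n$ are a basis of $\pi_*N_n$, and they generate $N_n$.
\item[(c)] For $k\geq0$ we have $R^1\pi_*N_n^k=0$, and $\Sym^k\pi_*N_n\to\pi_*N_n^k$ is onto.
Indeed, on each fiber $N_n$ is ample and globally generated, and it is $0$-regular because
the fiber has genus zero.
\item[(d)] The cotangent line bundle $L$ at the point $\infty$ is the sheaf generated by the
differences $x_i-x_j$, and these span $H^0(L)$.
\end{itemize}
Here the homogeneous rational functions of a given degree in the $x_i-x_j$ are regarded as
a one-dimensional vector space over the function field of $X_n$. We omit pull-backs along
forgetful maps from the notation. Dropping the factor $dx_l$, we identify $N_l$ with the
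sheaf generated by the functions $1/(x_l-x_j)$ with $j<l$. This description also defines a
trivial line bundle $N_2$.

Vanishing and generation theorems close to those of this section can be found in
\cite{KT} and, for wonderful varieties, in \cite{Eur,EFL}. We give a direct proof of the
version that we need.

\begin{lem}\label{lem:filt}
Let $n\geq3$ and $k\geq1$, and put $g_j=1/(x_n-x_j)$. For $l<n$ and $0\leq c\leq k$, let
$\cF_{l,c}\subset\pi_*N_n^k$ be the subsheaf generated by the monomials of degree $k$ in
$g_1,\ldots,g_l$ in which $g_l$ has exponent at most $c$. Then $\cF_{1,k}\cong\cO$ and
$\cF_{n-1,k}=\pi_*N_n^k$. For $l\geq2$ we have $\cF_{l,0}=\cF_{l-1,k}$, and for
$1\leq c\leq k$ the map
$$
f\longmapsto\big((x_n-x_l)^cf\big)\big|_{x_n=x_l}
$$
induces an isomorphism $\cF_{l,c}/\cF_{l,c-1}\cong N_l^{k-c}$.
\end{lem}
\pf In view of (c), only the last assertion needs a proof. The map kills $\cF_{l,c-1}$ and
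its image is $N_l^{k-c}$. Since this is a line bundle, it suffices to show that
$\cF_{l,c}/\cF_{l,c-1}$ is locally generated by one element.

Fix a point of $X_{n-1}$. By (a), the differences $x_l-x_m$ with $m<l$ are totally
preordered by divisibility at this point. So there is $j<l$ such that all the ratios
$\rho_m=(x_l-x_j)/(x_l-x_m)$ are regular there. Clearing denominators, one checks that
$$
g_lg_m=\rho_m\,g_lg_j+(1-\rho_m)\,g_jg_m .
$$
Thus, in a monomial containing $g_l^c$, any factor $g_m$ with $m<l$ may be replaced by
$\rho_mg_j$ modulo $\cF_{l,c-1}$. The quotient is therefore generated near our point by
$g_l^cg_j^{k-c}$. \qed

\begin{lem}\label{lem:line}
Let $k_2,\ldots,k_n\geq0$. The line bundle $N_2^{k_2}\otimes\cdots\otimes N_n^{k_n}$ on
$X_n$ has no higher cohomology. Its sections are spanned by the products having, for each
$l$, exactly $k_l$ factors of the form $1/(x_l-x_j)$ with $j<l$.
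\end{lem}
\pf We use induction on $n$. For $n=2$ the variety is a point. Let $n\geq3$, put $k=k_n$,
and let $M=N_2^{k_2}\otimes\cdots\otimes N_{n-1}^{k_{n-1}}$. By (c), the cohomology in
question is that of $M\otimes\pi_*N_n^k$ on $X_{n-1}$. If $k=0$ we are done. Otherwise
Lemma~\ref{lem:filt} filters this sheaf with quotients $M$ and $M\otimes N_l^{k-c}$.
These have no higher cohomology by induction, which proves the first assertion.

For the second, it suffices to lift each of the products spanning the sections of a
quotient to a product of the required kind. For the quotient $M$, multiply by $g_1^k$.
A product for $M\otimes N_l^{k-c}$ has $k_l+k-c$ factors $1/(x_l-x_j)$ with $j<l$. Replace
$k-c$ of them by the corresponding $g_j$ and multiply by $g_l^c$. The result is a section
of $M\otimes\cF_{l,c}$ with the given image. \qed

Let $\omega_{ij}=d\log(x_i-x_j)$. Each difference $\omega_{ij}-\omega_{12}$ is the
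logarithmic differential of a unit on $X_n\setminus D$, so it is a section of $\Omega_n$.

\begin{prop}\label{prop:tensor}
For $j,k\geq0$, the bundle $\Omega_n^{\otimes k}\otimes L^j$ has no higher cohomology. Its
sections are spanned by products of $k$ forms $\omega_{lm}-\omega_{12}$ and $j$ differences
$x_l-x_m$.
\end{prop}
\pf We may assume $n\geq3$. First consider $\Omega_n^{\otimes k}\otimes N_n^j$. By (b) we
have subbundles $0=\Omega_2\subset\Omega_3\subset\cdots\subset\Omega_n$ with
$\Omega_l/\Omega_{l-1}=N_l$. For $m<l$ and $l\geq3$, the section $\omega_{lm}-\omega_{12}$
of $\Omega_l$ maps to $1/(x_l-x_m)$. List the tuples $(l_1,\ldots,l_k)$ in lexicographic
order, and take the partial sums of the subbundles
$\Omega_{l_1}\otimes\cdots\otimes\Omega_{l_k}\otimes N_n^j$. This gives a filtration with
quotients $N_{l_1}\otimes\cdots\otimes N_{l_k}\otimes N_n^j$. By Lemma~\ref{lem:line},
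each quotient has no higher cohomology, and its sections lift to linear combinations of
products of $k$ forms $\omega_{lm}-\omega_{12}$ and $j$ sections of $N_n$.

Hence $\Omega_n^{\otimes k}\otimes N_n^j$ has no higher cohomology, the forms
$\omega_{lm}-\omega_{12}$ span $H^0(\Omega_n)$, and the map
$$
H^0(\Omega_n)^{\otimes k}\otimes H^0(N_n)^{\otimes j}\longrightarrow
H^0(\Omega_n^{\otimes k}\otimes N_n^j)
$$
is onto. The automorphism of $X_n$ which exchanges the marked points $x_n$ and $\infty$
preserves $\Omega_n$ and exchanges $N_n$ with $L$. We conclude by (d). \qed

Let $E$ be the sheaf on $X_n$ generated by all the forms $\omega_{ij}$. Contraction with
$\sum_ix_i\partial_{x_i}$ sends every $\omega_{ij}$ to $1$, and gives an
$\Sg_n$-equivariant exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow\Omega_n\longrightarrow E\longrightarrow\cO\longrightarrow0.
\end{equation}
If we ignore the action, this sequence is split by $\omega_{12}$.

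\begin{thm}\label{thm:sections}
Let $n\geq2$ and
$\cG=\bigotimes_{\alpha=1}^r\bigwedge^{d_\alpha}E\otimes\bigotimes_{\beta=1}^s\Sym^{e_\beta}E$.
For $j\geq0$ the bundle $\cG\otimes L^j$ has no higher cohomology, and
$H^0(X_n,\cG\otimes L^j)$ is isomorphic, as an $\Sg_n$-module, to the component of $A_n$
of weight $q^j\prod_\alpha u_\alpha^{d_\alpha}\prod_\beta v_\beta^{e_\beta}$.
\end{thm}
\pf The bundle $\cG$ is a direct summand of a tensor power of $E=\Omega_n\oplus\cO$. By
Proposition~\ref{prop:tensor}, $\cG\otimes L^j$ has no higher cohomology, and its sections
are spanned by products of forms $\omega_{lm}$ and differences $x_l-x_m$.

Substitute $\theta_{i,\alpha}$ for $dx_i$ in the $\alpha$-th exterior power, and
$\eta_{i,\beta}$ for $dx_i$ in the $\beta$-th symmetric power. This embeds the generic fiber
of $\cG\otimes L^j$ equivariantly in $\C(x_1,\ldots,x_n)[\eta]\otimes\bigwedge[\theta]$. The
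products above become exactly the monomials of the given weight in the generators of $A_n$.
\qed

\begin{cor}\label{cor:infty}
For $n\geq2$, every coefficient of $\ch A_n$ is a rational function of $q$ which vanishes
at $q=\infty$.
\end{cor}
\pf Fix $\sigma\in\Sg_n$ and $\cG$ as above. The holomorphic Lefschetz
formula~\cite{AS} expresses the alternating sum of the traces of $\sigma$ on
$H^i(\cG\otimes L^j)$ as a finite sum $\sum_Z\zeta_Z^{\,j}P_Z(j)$. Here $Z$ runs over the
components of the fixed locus, $\zeta_Z$ is the root of unity by which $\sigma$ acts on
$L|_Z$, and $P_Z$ is a polynomial. By Theorem~\ref{thm:sections}, this is the trace on the
corresponding component of $A_n$ for \emph{every} $j\geq0$. Finally,
$\sum_{j\geq0}\zeta^jP(j)q^j$ is a linear combination of the functions $(1-\zeta q)^{-m}$
with $m\geq1$. \qed

\section{A factorization property}
Let $B_n$ be the algebra generated by $A_n$ and all the variables $x_i$,
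$\theta_{i,\alpha}$, $\eta_{i,\beta}$. The differences of these variables already lie in
$A_n$. So $B_n$ is the tensor product of $A_n$ with the free supercommutative algebra on the
invariants $\sum_ix_i$, $\sum_i\theta_{i,\alpha}$, $\sum_i\eta_{i,\beta}$. Put
\begin{equation}\label{eq:J}
F=\sum_{n\geq1}\ch A_n,\qquad
J=1+\sum_{n\geq1}\ch B_n=1+\frac{\varphi(q)}{1-q}\,F.
\end{equation}
The coefficients of $J$ have poles of high order at all roots of unity. We shall see that
almost all of them disappear under the inverse of $\Exp$, which is
$\Log=\sum_{k\geq1}\frac{\mu(k)}k\Psi_k\circ\log$.

Let $\Pi_n$ be the lattice of partitions of $\{1,\ldots,n\}$, with least element $\hat0$ and
with the one-block partition $\hat1$ as greatest element. For $\pi\in\Pi_n$, let
$B_\pi\subset B_n$ be generated by all the variables and by the slopes of the pairs
$\{i,j\}$ contained in a block of $\pi$. Then $B_\pi$ is the graded tensor product of the
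algebras $B_{|b|}$ over the blocks $b$, and $B_\pi\subset B_{\pi'}$ for $\pi\leq\pi'$.
Define an $\Sg_n$-equivariant complex of $\C[x_1,\ldots,x_n]$-modules by
$$
C_k(n)=\bigoplus_{\pi_0<\cdots<\pi_k=\hat1}B_{\pi_0},\qquad
d=\sum_{i=0}^{k-1}(-1)^id_i .
$$
The map $d_i$ omits $\pi_i$ from the chain. On the summand it is the inclusion
$B_{\pi_0}\subset B_{\pi_1}$ if $i=0$, and the identity otherwise.

\begin{lem}\label{lem:support}
The homology of $C_\bullet(n)$ is supported on the line $x_1=\cdots=x_n$.
\end{lem}
\pf Localize at a point of $\C^n$ outside this line, and let $\rho\neq\hat1$ be the
partition recording which of its coordinates are equal. If $i$ and $j$ lie in different
blocks of $\rho$, then $x_i-x_j$ becomes a unit and the slopes of $\{i,j\}$ are redundant
generators. Thus $B_\pi$ and $B_{\pi\wedge\rho}$ have the same localization.

For any functor $V$ from the poset $[\hat0,\rho]$ to vector spaces, let $C(V)$ be the complex
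defined as above, with $V(\pi_0\wedge\rho)$ in place of $B_{\pi_0}$. Our localized complex has
this form, and $C(V)$ is an exact functor of $V$. For $\nu\leq\rho$, let $V_\nu$ be the
functor equal to $\C$ on $[\nu,\rho]$ and to $0$ elsewhere. Then $C(V_\nu)$ is the augmented
chain complex of the order complex of $\{\pi:\nu\leq\pi<\hat1\}$. This poset has a least
element, so $C(V_\nu)$ is acyclic.

The $V_\nu$ are the indecomposable projective modules over the incidence algebra of
$[\hat0,\rho]$, which has finite global dimension. Every $V$ therefore has a finite
resolution by direct sums of the $V_\nu$, and $C(V)$ is acyclic. \qed

\begin{thm}\label{thm:factor}
Every coefficient of $(1-q)\Log J$ is a polynomial in $q$.
\end{thm}
\pf Let $\Gamma_k(m)$ be the permutation module on the chains
$\hat0=\pi_0<\cdots<\pi_k=\hat1$ in $\Pi_m$. The classical computation of the homology of
the partition lattice (see \cite{Sta} and \cite[Section~4.4]{Wac}) says that
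\begin{equation}\label{eq:partition}
\sum_{m\geq1}\sum_{k\geq0}(-1)^k\ch\Gamma_k(m)=\sum_{k\geq1}\frac{\mu(k)}k\log(1+p_k).
\end{equation}
If $\pi_0$ has $m$ blocks, then $[\pi_0,\hat1]\cong\Pi_m$. Hence $\sum_n\ch C_k(n)$ is the
plethysm of $\sum_m\ch\Gamma_k(m)$ with $J-1$. In this plethysm $p_i$ acts as $\Psi_i$, since
the sign in $\Psi_i(u_\alpha)$ accounts for the anticommutation of the $\theta$'s. By
\eqref{eq:partition},
$$
\Log J=\sum_{n\geq1}\sum_{k\geq0}(-1)^k\ch C_k(n).
$$

Now fix $n$ and the degrees in the $u_\alpha$ and $v_\beta$. The corresponding part of
$C_\bullet(n)$ is a complex of finitely generated $\C[x_1,\ldots,x_n]$-modules, with
nonnegative degrees in $q$. It has the form $C'\otimes\C[x_1+\cdots+x_n]$, where $C'$ is the
kernel of $\sum_i\partial_{x_i}$. Here $C'$ is a complex of finitely generated modules over
the polynomial ring generated by the $x_i-x_j$. By Lemma~\ref{lem:support}, the homology of
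$C'$ is supported at the origin, so it has finite dimension. The Euler characteristic of our
complex is thus a polynomial in $q$ divided by $1-q$. \qed

\section{Proof of the character formula}
\noindent{\it Proof of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:factor}, there is a series $a$ independent of $q$ such that
$\Log J-a/(1-q)$ has coefficients in $\Q[q]$. Applying $\Exp$, we get
\begin{equation}\label{eq:PZ}
J=PZ,\qquad Z=\Exp\Big(\frac a{1-q}\Big),
\end{equation}
where $P$ has coefficients in $\Q[q]$. Together with \eqref{eq:J} this gives
\begin{equation}\label{eq:split}
\frac1{\varphi Z}=\frac P\varphi+\frac F{(q-1)Z}.
\end{equation}
Since we expand in the $u_\alpha$ and $v_\beta$, the series $1/\varphi$ has coefficients in
$\Q[q]$, and so does $P/\varphi$. At $q=\infty$ we have $Z=1+O(q^{-1})$ coefficientwise.
We also have $F=p_1+O(q^{-1})$, by Corollary~\ref{cor:infty} and because $A_1=\C$. So the
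last term of \eqref{eq:split} is $p_1q^{-1}+O(q^{-2})$. It follows that
$$
\left[\frac1{\varphi Z}\right]_-=\frac F{(q-1)Z},\qquad [q^{-1}]\frac1{\varphi Z}=p_1,
$$
which are \eqref{eq:main} and \eqref{eq:lambert}.

For the uniqueness, write $1/\varphi=1+\varepsilon$, where every term of $\varepsilon$ has
positive degree in the $u_\alpha,v_\beta$. Equation \eqref{eq:lambert} reads
$$
a=p_1-[q^{-1}]\,\varepsilon\Exp\Big(\frac a{q-1}\Big),
$$
and this determines $a$ by induction on the degree in the $u_\alpha,v_\beta$. \qed

\begin{rmk}
For $r=0$, Theorem~\ref{thm:sections} and the Cauchy formula give
$$
\ch A_n=\sum_{j,\lambda}q^js_\lambda(v_1,\ldots,v_s)\,\ch H^0(X_n,S_\lambda E\otimes L^j).
$$
As $s$ is arbitrary, Theorem~\ref{thm:main} determines the character of
$H^0(S_\lambda E\otimes L^j)$ for every Schur functor $S_\lambda$. By \eqref{eq:E} and
Proposition~\ref{prop:tensor}, dividing $\ch A_n$ by $\varphi(1)$ replaces $E$ by $\Omega_n$.
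\end{rmk}

When we forget the action of $\Sg_n$, equation \eqref{eq:lambert} becomes the inversion
problem of Section~2.

\begin{thm}\label{thm:hilb}
Define $c_k$ by
\begin{equation}\label{eq:cgen}
\sum_{k\geq0}c_kX^k=\prod_{\alpha=1}^r\Big(1-\frac{u_\alpha X}{1+u_\alpha}\Big)^{-1}
\prod_{\beta=1}^s\Big(1+\frac{v_\beta X}{1-v_\beta}\Big),
\end{equation}
and $H_n$ by \eqref{eq:T} and \eqref{eq:H}. Then for $n\geq0$,
$$
\Hilb A_{n+1}(r,s)=\varphi(1)^n\,H_n\Big(\frac1{1-q}\Big).
$$
\end{thm}
\pf Specialize $p_1=\tau$ and $p_k=0$ for $k\geq2$. Then $F$ becomes
$f(\tau)=\sum_{n\geq1}\Hilb A_n\,\tau^n/n!$. Let $w$ be the image of $a$, and put
$x=1/(1-q)$. Since $\Psi_k(a)$ goes to $0$ for $k\geq2$, the series $Z$ becomes $e^{xw}$.

The right-hand side of \eqref{eq:cgen} is $\varphi(1)/\varphi(1-X)$, so
$\varphi(1)/\varphi(q)=\sum_kc_kx^{-k}$. On Laurent polynomials in $x$, the operation
$[\ ]_-$ keeps the positive powers of $x$. By Taylor's formula with integral remainder,
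\begin{equation}\label{eq:taylor}
\varphi(1)\left[\frac{e^{-xw}}{\varphi(q)}\right]_-
=\sum_{k\geq0}c_k\sum_{m>k}\frac{(-w)^mx^{m-k}}{m!}
=-xe^{-xw}\int_0^we^{x\zeta}\,T'(\zeta)\,d\zeta .
\end{equation}
As $x=-q^{-1}+O(q^{-2})$, the coefficient of $q^{-1}$ in \eqref{eq:taylor} is $T(w)$. Thus
\eqref{eq:lambert} and \eqref{eq:main} become
$$
\varphi(1)\tau=T(w),\qquad \varphi(1)f(\tau)=\int_0^we^{x\zeta}\,T'(\zeta)\,d\zeta .
$$
Differentiating, we get $f'(\tau)=e^{xw}=e^{xW(\varphi(1)\tau)}$. It remains to compare the
coefficients of $\tau^n$. \qed

\noindent{\it Proof of Theorem~\ref{thm:Q}.}
For $(r,s)=(2,1)$, the substitution \eqref{eq:subst} turns \eqref{eq:cgen} into
\eqref{eq:ck}. Now apply Theorem~\ref{thm:hilb} and Proposition~\ref{prop:lambert}. \qed

Two specializations may serve as a check. If $v_1=0$, then $y=z$, and
$Q_n(x,z,z,t)=\prod_{k=1}^{n-1}(x+nz+kt)$ by \cite{GZ}. Setting also $u_2=q=0$, we recover
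Arnold's Poincar\'e polynomial $\prod_{k=1}^n(1+ku_1)$. If instead $u_1=u_2=q=0$, then
$z=t=0$ and $Q_3=1+3y+3y^2$. The slopes of four points in the plane therefore have Hilbert
series $(1-v_1^3)/(1-v_1)^6$. This agrees with the fact that the six slopes satisfy a single
cubic relation~\cite{Mar}.

\section{Labeled trees}
In this section $r=2$ and $s=0$. By \eqref{eq:E} we have
$\bigwedge^{n-1}E\cong\cO(K+D)$ equivariantly. So by Theorem~\ref{thm:sections}, the
coefficient of $(u_1u_2)^{n-1}$ in $\ch A_n$ is
$$
G_n(q)=\sum_{j\geq0}q^j\ch H^0\big(X_n,\cO(2K+2D)\otimes L^j\big)\qquad(n\geq2).
$$
Put $G_1=p_1$. Let $R$ be the sum over $n\geq1$ of the Frobenius characteristics of the
permutation modules on rooted trees with vertex set $\{1,\ldots,n\}$. It is the unique
solution of P\'olya's equation $R=p_1\Exp R$.

\begin{thm}\label{thm:top}
We have
\begin{equation}\label{eq:top}
1+\frac{q^2}{1-q}\sum_{n\geq1}G_n(q)=(1-qR)\Exp\Big(\frac{qR}{1-q}\Big).
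\end{equation}
\end{thm}
\pf Consider the series in which every monomial $p_\lambda u_1^iu_2^j$ satisfies
$i,j\leq|\lambda|$. They form a ring which is stable under the $\Psi_k$. It contains $J$,
because $B_n$ involves only $n$ anticommuting variables of each kind. On this ring, keep
the terms with $i=j=|\lambda|$ and then set $u_1=u_2=1$. This operation is a ring
homomorphism. It commutes with $\Psi_k$, since $\Psi_k(u_1u_2)=(u_1u_2)^k$, and hence with
$\Log$. By \eqref{eq:J}, it takes $J$ to the left-hand side of \eqref{eq:top}, which we call
$J^*$.

By Theorem~\ref{thm:factor}, $(1-q)\Log J^*$ has coefficients in $\Q[q]$. So we can write
$$
J^*=P\,\Exp\Big(\frac{qb}{1-q}\Big),
$$
where $b$ is independent of $q$ and $P$ has coefficients in $\Q[q]$. At $q=\infty$ the second
factor tends to $\Exp(-b)$, while $J^*=-qp_1+O(1)$ by Corollary~\ref{cor:infty}. Hence
$$
P=-qp_1\Exp b+O(1),
$$
and $P$ has degree at most one in $q$. At $q=0$ we have $J^*=1+O(q^2)$, which forces
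$P=1-qb$. Comparing the two expressions gives $b=p_1\Exp b$, that is, $b=R$. \qed

\noindent{\it Proof of Theorem~\ref{thm:trees}.}
Let $h_2[R]=(R^2+\Psi_2R)/2$. Taking the coefficient of $q^2$ in \eqref{eq:top}, we find
$$
\sum_{n\geq1}G_n(0)=R+h_2[R]-R^2 .
$$
By Otter's dissymmetry theorem (see \cite[Section~4.1]{BLL}), the right-hand side is the
cycle index series of unrooted trees. Its part of degree $n$ is the Frobenius
characteristic of the permutation module on the trees with vertex set $\{1,\ldots,n\}$.
This proves the isomorphism. The group $\Sg_{n+1}$ acts on $\Mbar_{0,n+1}$ and preserves
$D$, so it acts on $H^0(\cO(2K+2D))$. \qed

For example, $H^0(\cO(K+D))$ has dimension $(n-1)!$, and its symmetric square maps onto
$H^0(\cO(2K+2D))$ by Lemma~\ref{lem:line}. The log canonical image of $\Mbar_{0,n+1}$
therefore lies on exactly $\binom{(n-1)!+1}2-n^{n-2}$ independent quadrics. For $n=4$ these
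are the five quadrics through the del Pezzo surface of degree five.

\section{Open problems}
Our proof of Theorem~\ref{thm:trees} compares characters. Is there an explicit basis of
$H^0(\Mbar_{0,n+1},\cO(2K+2D))$ which is indexed by trees and permuted by $\Sg_n$? How does
the transposition of $x_n$ and $\infty$ act on it?

The substitution \eqref{eq:subst} is not monomial, so Theorem~\ref{thm:Q} does not identify
the individual coefficients of $Q_n$ with dimensions. One would like a decomposition of
$A_{n+1}(2,1)$, or of a resolution of it, in which the plane trees of \cite{GZ} appear with
their improper edges and elder vertices.

There is a second link between $Q_n$ and moduli spaces. In their proof that the Poincar\'e
polynomial of $\Mbar_{0,n+1}$ has only real zeros, B\'erczi and Kiem~\cite{BK} use
polynomials $F_n(y,\lambda)$ defined by $F_1=1$ and
$$
F_{n+1}=(ny-n+1)F_n+y(y+\lambda-1)\partial_yF_n .
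$$
A comparison with \eqref{eq:Q} shows that $F_n(y,\lambda)=Q_n(1,y,-\lambda,\lambda-1)$.
Thus the Poincar\'e polynomial, which is $F_n(1,\lambda)$, is a specialization of $Q_n$.
We do not know a direct geometric reason why it should be determined by the Hilbert
series of $A_{n+1}(2,1)$.

Lastly, it remains to find the defining relations of $A_n(r,s)$ for general $r$ and $s$,
and an analogue of Theorem~\ref{thm:main} for the other finite reflection groups.

\end{document}
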